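# Simple $K^*$-groups of finite Morley rank with wreathed Sylow 2-subgroups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

According to the Algebraicity Conjecture, the infinite simple groups of finite Morley rank are algebraic. This is known in even and mixed type [ABC]. In odd type, Borovik's program studies a minimal counterexample through its 2-local subgroups, and such a group has Prüfer 2-rank at most two [BCJ, Bu3].

Three simple algebraic groups have Prüfer 2-rank two. Two of them, $\mathrm{PSp}_4$ and $\mathrm G_2$, have 2-rank at least three, so signalizer functors are available. They were studied in the tame case by Altseimer [Al], and in general by Burdges and Cherlin [BC3]; see the survey [Ch2]. The third, $\mathrm{PSL}_3$, has 2-rank two. Its finite counterpart was identified using character theory [Br, ABG], and I know of no identification in finite Morley rank. We give one outside characteristic three, without assuming tameness.

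**Theorem 1.** *Let $G$ be a simple $K^*$-group of finite Morley rank with Sylow 2-subgroup $\mathbb Z_{2^\infty}\wr\mathbb Z/2$ and one conjugacy class of involutions. For an involution $i$, the group $C(i)/O(C(i))$ has a unique component, of the form $\mathrm{SL}_2(K)$. If $\operatorname{char}K\ne3$, then $G\cong\mathrm{PSL}_3(K)$.*

In characteristic three the argument falls short, leaving two configurations.

**Theorem 2.** *With the same hypotheses, if $\operatorname{char}K=3$ and $G\not\cong\mathrm{PSL}_3(K)$, then one of the following holds.*

1. *$C(i)\cong\mathrm{GL}_2(K)$ and $\operatorname{rk}G>8\operatorname{rk}K$.*
2. *$C(i)\cong A\rtimes\mathrm{GL}_2(K)$, where $A\neq1$ is connected abelian, centralized by $\mathrm{SL}_2(K)$, and inverted by the reflections.*

Both theorems depend on a recognition theorem which has no inductive hypothesis. Write $x\perp y$ if $x,y$ are distinct commuting involutions.

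**Theorem 3.** *Let $G$ be a simple group of finite Morley rank with one class of involutions, and let $i\perp j$. Assume the following.*

(a) *There is a definable isomorphism $C(i)\cong\mathrm{GL}_2(K)$, with $K$ infinite of characteristic not two, taking $j$ to $\operatorname{diag}(-1,1)$ and $Z(C(j))$ to $\{\operatorname{diag}(\lambda,1):\lambda\in K^\times\}$.*

(b) *$G=\langle C(i),C(j)\rangle$.*

(c) *There is a pentagon $p\perp y\perp w\perp z\perp w'\perp p$ in which $\langle p,w\rangle$ is irreducible in $C(y)$ and $\langle y,z\rangle$ is irreducible in $C(w)$.*

*Then $G\cong\mathrm{PSL}_3(K)$.*

Here a $K^*$-group is one whose proper definable infinite simple sections are algebraic. We write $O(H)$ for the largest connected definable normal subgroup of $H$ without involutions, and $d(x)$ for the definable hull of $x$. We do not treat wreathed Sylow subgroups with more than one class of involutions.

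Theorem 3 is proved in §3. The main point is an identity, Lemma 3.2, which deforms one pentagon into a generic family. This takes the place of Brauer's order formula, and the same identity then produces the parabolic subgroups. In §§4–6 we verify (a)–(c) for $K^*$-groups, with pushing up in place of signalizer functors. Elements of order three are used twice, which accounts for the exceptional characteristic.

Several ideas are borrowed. Treating involutions as points of a plane goes back to Bachmann; see [DW] for finite Morley rank. Lemma 4.3 follows the pattern of Alperin's fusion theorem. Lemma 5.1 adapts Stellmacher's amalgam proof of the Baumann–Niles theorem [St], with the Chermak–Delgado measuring argument. Lemma 6.3 uses two disjoint generic sets, as in [BCJ, §4].

## 2. Background material

Our general reference is [BN].

**Fact 2.1.**

1. Sylow 2-subgroups are conjugate. In odd type, the normalizer of a maximal 2-torus $T$ controls fusion in $T$ [BN, §10]. In a connected group, $C(T)$ is connected [AB].
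2. In a connected group, a $p$-element whose centralizer has no nontrivial $p$-unipotent subgroup lies in every maximal $p$-torus of that centralizer [BC2]. Maximal decent tori are conjugate [Ch1].
3. Two nonconjugate involutions commute with a third involution [BN, 10.2].

**Fact 2.2** ([BN, p. 73], [Bu1, §3]). Let a finite 2-group $V$ act definably on $H$, and let $O$ be a definable $V$-invariant normal subgroup without involutions. Then $C_H(V)$ covers $C_{H/O}(V)$. Moreover $O=C_O(V)[O,V]$ and $[O,V,V]=[O,V]$. If $O$ is connected, so is $C_O(V)$.

**Fact 2.3.** Let $G$ be a simple $K^*$-group of odd type, and $N<G$ definable and connected.

1. $O(N)$ is solvable, and $N/O(N)=E*J$. Here $E$ is a central product of quasisimple algebraic groups of characteristic not two, and $J$ is connected abelian [BBN].
2. If a four-group $V$ normalizes $N$, then $N=\langle C_N^\circ(v):v\in V^\#\rangle$ [BC1, Theorem 2.1].
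3. If $N$ is strongly embedded, then $N$ is solvable or $N/O(N)\cong\mathrm{SL}_2$ [BC1, Theorem 5.1].

A *type* $\rho$ is a prime $p$ or a pair $(0,r)$. A *$\rho$-group* is a $p$-unipotent group or a nilpotent $U_{0,r}$-group, respectively. It is *homogeneous* if all its connected definable subgroups are $\rho$-groups.

**Fact 2.4** ([Bu1, Bu2, Fr, Wa]).

1. A connected nilpotent group $H$ is the central product of the groups $U_\rho(H)$ and a decent torus.
2. Definable images of $\rho$-groups are $\rho$-groups. So is the product of two $\rho$-groups, one of which normalizes the other.
3. If a connected group $B$ acts definably on a $\rho$-group $H$, then $[H,B]$ is a homogeneous $\rho$-group.
4. For an infinite field $K$ of finite Morley rank, the nontrivial connected definable subgroups of $K_+$ have a unique type $\kappa$. The group $K^\times$ has no nontrivial $\kappa$-subgroup. In positive characteristic it has no nontrivial $\rho$-subgroup of any type.

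**Fact 2.5.** A perfect central extension, of finite Morley rank, of a quasisimple algebraic group is algebraic [AC]. A nontrivial connected definable $\mathrm{SL}_2(K)$-module of rank at most $2\operatorname{rk}K$ is the natural module [CD].

**Lemma 2.6.** *Let a four-group $V$ act definably on a nontrivial connected nilpotent group $H$ without involutions, with $H=[H,V]$. Then $Z(H)\cap[C_H(v),V]\ne1$ for some $v\in V^\#$.*

*Proof.* Let $Z$ be the last nontrivial term of the lower central series. If $[Z,V]\neq1$, take an eigenvector in $Z$ with nontrivial character.

Otherwise $H$ is nonabelian. If $H_0$ is the term preceding $Z$, commutation induces a nonzero $V$-invariant biadditive map $H_0/Z\times H/H'\to Z$. As $V$ has no fixed points on $H/H'$, this map is nonzero on two eigenvectors with the same nontrivial character, say with kernel $\langle v\rangle$. They lift to elements of $[C_H(v),V]$, and their commutator is as required. ∎

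## 3. Pentagons

We prove Theorem 3. Its hypotheses, and the relations obtained at the end, are first order, so we take $G$ saturated. Let $I$ be the set of involutions, and $f=\operatorname{rk}K$.

### 3.1. The setup

Transporting (a) by conjugation, we identify each $C_z=C(z)$ with $\mathrm{GL}(E_z)$, where $E_z$ is a plane over $K$. The *line* $\ell_z=\{x:x\perp z\}$ is the set of reflections of $E_z$, and has rank $2f$. A reflection $x$ has a *center* $\operatorname{cen}(x)$ and an *axis* $\operatorname{ax}(x)$ in $E_z$, its eigenlines for $-1$ and $1$. These are interchanged in passing to $xz$.

By (a), the groups $T_x=Z(C_x)$ have $G$-equivariant parametrizations $t_x(\lambda)$, $\lambda\in K^\times$. For $x\perp z$, the element $t_x(\lambda)$ acts on $E_z$ as $\lambda$ on $\operatorname{cen}(x)$ and trivially on $\operatorname{ax}(x)$. The product $t_x(\lambda)t_{xz}(\lambda)t_z(\lambda)$ is fixed by $N(\langle x,z\rangle)$, so it lies in $T_x\cap T_z=1$. Thus $t_z(\lambda)$ acts on $E_z$ as the scalar $\lambda^{-1}$.

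For $x,z\in\ell_w$ put $q_w(x,z)=\operatorname{tr}(\pi_x\pi_z)$, where $\pi_x=(1-x)/2$. The pair is *regular* if $q_w(x,z)\ne0,1$, or equivalently if $x,z$ have no common eigenline. In that case $\langle T_x,T_z\rangle=C_w$. So a regular pair lies on only one line. We then write $w=x\wedge z$, and we have $C_x\cap C_z=T_w$.

A path $p\perp y\perp w\perp z$ has *type* $(q_y(p,w),q_w(y,z))$. It is *closed* if $p$ and $z$ lie on a common line. Using $T_yT_w$, we see that the paths of a given type $(\alpha,\beta)$, with $\alpha,\beta\neq0,1$, are all conjugate. So we may speak of closed types. By (c), there is one.

We will use the following remark. Suppose $u,x\in\ell_w$ and $g\in T_uT_x$, with $g-1$ invertible on $E_w$. Then
$$\operatorname{cen}(u)=(g-1)\operatorname{ax}(x),\qquad \operatorname{ax}(u)=(1-g^{-1})^{-1}\operatorname{cen}(x).\tag{1}$$
Indeed, $g$ agrees with an element of $T_u$ on $\operatorname{ax}(x)$, and $g^{-1}$ agrees with an element of $T_x$ on $\operatorname{ax}(u)$.

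**Notation.** Below, $\lambda\in K^\times$ is generic over the involutions already chosen, and
$$h=t_z(-\lambda^{-1}),\qquad r_q=\frac{1-q-q\lambda}{(1-q)\lambda-q}.$$
Note that $r_q\ne0,1$ and $r_{1-q}=r_q^{-1}$.

**Lemma 3.1.** *Let $x,z\in\ell_w$, $q=q_w(x,z)$, and $x'=hxh^{-1}$. Then*
$$t_z(\lambda^{-2})=t_w(\lambda)\,t_{x'w}(r_q)\,t_x(r_q^{-1}).$$

*Proof.* The element $g=t_w(\lambda)^{-1}t_z(\lambda^{-2})$ has eigenvalue $\lambda^{-1}$ on $\operatorname{cen}(z)$ and $\lambda$ on $\operatorname{ax}(z)$. So $g\,t_x(r_q)$ has determinant $r_q$ and trace
$$\lambda+\lambda^{-1}+(r_q-1)\bigl(q\lambda^{-1}+(1-q)\lambda\bigr)=1+r_q.$$
Hence $g\,t_x(r_q)=t_u(r_q)$ for some $u\in\ell_w$. Both $g-1$ and $(1-g^{-1})^{-1}$ are scalar multiples of $h$, so (1) gives $u=x'w$. ∎

**Lemma 3.2.** *Let $p\perp y\perp w\perp z\perp w'\perp p$. Put $\beta=q_w(y,z)$, $\gamma=q_{w'}(p,z)$, $y'=hyh^{-1}$ and $p'=hph^{-1}$. Then $p',w,y'w\in\ell_{y'}$, and*
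$$k=t_{p'}(r_\gamma)\,t_w(\lambda)\,t_{y'w}(r_\beta)$$
*centralizes both $y'$ and $p$.*

*Proof.* As $h$ centralizes $w$ and $w'$, only the assertion about $p$ needs proof. Apply Lemma 3.1 to $y\in\ell_w$ and to $pw'\in\ell_{w'}$:
$$t_w(\lambda)\,t_{y'w}(r_\beta)\,t_y(r_\beta^{-1})=t_z(\lambda^{-2})=t_{w'}(\lambda)\,t_{p'}(r_\gamma^{-1})\,t_{pw'}(r_\gamma).$$
Since $T_{w'}$ commutes with $T_{p'}$, we get $k=t_{w'}(\lambda)\,t_{pw'}(r_\gamma)\,t_y(r_\beta)$. The involutions $w'$, $pw'$, $y$ all lie on $\ell_p$, so $k\in C_p$. ∎

For later use, a matrix computation gives
$$q_w(y,y')=1-\beta(1-\beta)(\lambda+\lambda^{-1}+2).\tag{2}$$

### 3.2. From one pentagon to many

**Lemma 3.3.** *We have $\operatorname{rk}I=4f$, and a generic pair of involutions is a regular pair on some line.*

*Proof.* Let $(\alpha,\beta)$ be a closed type, and apply Lemma 3.2 to a corresponding pentagon. The determinant of $k$ on $E_{y'}$ is $\lambda r_\beta r_\gamma$, a nonzero rational function of $\lambda$. If $\gamma\neq0$, this function vanishes at $0$. If $\gamma=0$, it equals $r_\beta$, which is nonconstant or equal to $-1$. So $\det k$ is either generic in $K^\times$ or equal to $-1$.

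In both cases $-1\in d(\det k)$. Otherwise a generic element of $K^\times$ would have a square root definable over it, whereas its two square roots have the same type over it. Lifting torsion, we find an involution in $d(k)$. It commutes with $p$ and $y'$, so these lie on a common line.

Thus the path $p,y,w,y'$ is closed. By (2), it has type $(\alpha,\beta')$ with $\beta'$ generic. Reversing this path and repeating the argument, we find that *the generic type is closed*.

Let $\Delta(p)$ be the union of the lines through $p$. A regular pair lies on only one line, so $\Delta(p)$ has rank $4f$ and degree one. Suppose $p\perp y$. A generic point of $\Delta(y)$ is the end of a path $p,y,w,z$ of generic type, so it lies in $\Delta(p)$. Hence $\Delta(p)$ and $\Delta(y)$ agree up to a set of smaller rank.

The stabilizer of $\Delta(i)$, up to sets of smaller rank, therefore contains $C(i)$ and $C(j)$. By (b) it is $G$. Take $z\in\Delta(i)$ and $p\in I$ generic and independent. Then $z\in\Delta(p)$, that is, $p\in\Delta(z)$. So $\Delta(z)$ is generic in $I$, and the lemma follows. ∎

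### 3.3. Parabolic subgroups

For $p_1,p_2\in I$, define $p_1\sim p_2$ if the reflections $p_1\wedge u$ and $p_2\wedge u$ of $E_u$ have the same axis, for $u$ generic over $p_1,p_2$. Define $\sim^*$ in the same way using centers. These are definable $G$-invariant equivalence relations. Neither is universal, since for independent generic $p_1,p_2,u$ the two reflections are independent and generic on $\ell_u$.

**Lemma 3.4.** *Reflections of $E_y$ with the same center are $\sim$-equivalent. Those with the same axis are $\sim^*$-equivalent.*

*Proof.* Take $z$ generic over $y$, and put $w=y\wedge z$. The map $(z,\lambda)\mapsto y'=hyh^{-1}$ from $\ell_w\times K^\times$ to $\ell_w$ is dominant, by (2) and its $T_y$-equivariance. So $y'$ is generic over $y$.

Let $p$ be generic on $\ell_y$ over $y,z,\lambda$. Then $p$ is generic in $I$ over $z$, since $(y,p)$ has rank $6f$ over $z$ and $y\in\ell_p$. Likewise $p$ is generic over $y'$. So Lemma 3.2 applies with $w'=p\wedge z$, and $k\in C_p\cap C_{y'}=T_n$, where $n=p\wedge y'$.

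The element $g=t_w(\lambda)t_{y'w}(r_\beta)$ does not depend on $p$, and it has no eigenvalue $1$ on $E_{y'}$. As $g\in T_{p'}T_n$, formula (1) gives
$$\operatorname{ax}(n)=(g-1)^{-1}\operatorname{cen}(p'),\qquad\operatorname{cen}(n)=(1-g^{-1})\operatorname{ax}(p').$$
Conjugation by $h$ is induced by a linear isomorphism $E_y\to E_{y'}$. So $\operatorname{ax}(n)$ depends only on the center of $p$ in $E_y$, and $\operatorname{cen}(n)$ depends only on its axis.

Now take distinct $p_1,p_2\in\ell_y$ with the same center, each generic over $y$. Choosing $z,\lambda$ generic over $y,p_1,p_2$, we get $p_1\sim p_2$. All pairs of distinct reflections with a common center are conjugate in $C_y$, so the first claim follows. The second is proved in the same way. ∎

**Notation.** Fix a four-group $V=\{1,i_1,i_2,i_3\}$, and put $X=C(V)$ and $C_a=C(i_a)$. For $\{a,b,c\}=\{1,2,3\}$, let $U_{ab}$ be the unipotent radical of the stabilizer in $C_c$ of $\operatorname{cen}(i_a)$. Let $M_a$ and $M_a^*$ be the stabilizers of the classes of $i_a$ under $\sim$ and $\sim^*$.

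These stabilizers are proper subgroups containing $C_a$, so by (b) they do not contain $C_c$. Borel subgroups of $\mathrm{GL}_2(K)$ are maximal, and hence Lemma 3.4 gives
$$M_a\cap C_c=XU_{ab},\qquad M_a^*\cap C_c=XU_{ba}.$$
In particular, $i_1,i_2,i_3$ are inequivalent under both relations.

**Lemma 3.5.** *We have $[U_{ab},U_{cb}]=[U_{ba},U_{bc}]=1$, and $C_c$ normalizes $U_{ac}U_{bc}$ and $U_{ca}U_{cb}$.*

*Proof.* Let $H$ be $M_1\cap M_3$ or $M_3^*$. Then $i_3$ is not conjugate in $H$ to $i_1$ or $i_2$. In each $H\cap C_a$, every involution is conjugate into $V$.

Let $y\in i_3^H$. By Fact 2.1(3), some involution of $H$ commutes with $i_1$ and $y$. After conjugating by $H\cap C_1$, we may assume that this involution is some $i_a$. Then $y$ is conjugate to $i_3$ in $H\cap C_a$. Thus
$$i_3^H=i_3^{(H\cap C_2)(H\cap C_1)}.$$

For $H=M_1\cap M_3$ we have $H\cap C_2=X$, so $i_3^H=i_3U_{32}$. Hence $U_{32}$ is normal in $H$. By symmetry so is $U_{12}$, and the two groups commute. Permuting indices gives $[U_{ab},U_{cb}]=1$.

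For $H=M_3^*$ we now get $i_3^H=i_3U_{13}U_{23}$, so $U_{13}U_{23}$ is normal in $H$. The remaining assertions follow on interchanging $\sim$ and $\sim^*$. ∎

*Proof of Theorem 3.* Parametrize $U_{ab}$ and $U_{ba}$ by the elementary matrices $x_{ab}(s),x_{ba}(s)$ of $C_c$. The group $Z(C_c)$ acts by scalars on $U_{ac}U_{bc}\cong K^2$, so $C_c$ acts $K$-linearly on it. The subgroup $U_{ab}$ centralizes $U_{ac}$ and lies in $(XU_{ab})'$, so it acts unipotently. Conjugating by $X$, we find constants $e_{abc}$ with
$$[x_{ab}(s),x_{bc}(t)]=x_{ac}(e_{abc}st).$$

The element $x_{ab}(1)x_{ba}(-1)x_{ab}(1)$ interchanges $U_{ac}$ and $U_{bc}$, which forces $e_{abc}e_{bac}=1$. Its action on $U_{ca}U_{cb}$ gives $e_{cab}e_{cba}=1$. We may rescale the pair $x_{13},x_{31}$ so that $e_{123}=1$, and then all the constants equal $1$.

Thus the $x_{ab}$ satisfy the Steinberg relations. The group they generate is normalized by each $C_a$, so it is $G$. Hence $G$ is a simple quotient of a central extension of $\mathrm{SL}_3(K)$ [Sb], and $G\cong\mathrm{PSL}_3(K)$. ∎

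## 4. The context of Theorems 1 and 2

From now on $G$ satisfies the hypotheses of Theorem 1.

### 4.1. Standard subgroups

**Notation.** Let $T$ be a maximal 2-torus, and $V=\Omega_1(T)=\{1,i_1,i_2,i_3\}$. Put $W=N(T)/C(T)$, $X=C(V)$, $C_c=C(i_c)$ and $O_c=O(C_c)$. Indices $a,b,c$ occurring together in a subscript are distinct.

**Lemma 4.1.** *$W$ acts on $V$ as $\mathrm{Sym}_3$, faithfully. The groups $X$ and $C_c$ are connected.*

*Proof.* The kernel of the action on $V$ is a 2-group. A Sylow 2-subgroup of $W$ has order two and acts nontrivially on $V$. So the action is faithful, and it is transitive on $V^\#$ by control of fusion. The Frattini argument gives $X=X^\circ C(T)=X^\circ$.

An involution $v\in N(T)\cap C_c$ outside $T$ centralizes a subtorus of $T$ containing $i_c$. By Fact 2.1(2), $v$ and this subtorus lie in a common 2-torus, so $v\in C_c^\circ$. Another Frattini argument gives $C_c=C_c^\circ$. ∎

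Let $w_c\in W$ be the transposition fixing $i_c$, and let $\sigma\in W$ have order three. We call a subgroup *$W$-invariant* if $N(T)$ normalizes it.

A *standard* subgroup is a proper connected definable subgroup $N$ containing $X$. For instance, $N^\circ(D)$ is standard whenever $D$ is a nontrivial proper definable subgroup normalized by $X$.

Write $N/O(N)=E*J$. The Weyl group of $E$ is $N_N(T)/C(T)$, so $N$ is solvable, of type $A_1$, or of type $A_2$. In type $A_1$, with Weyl group $\langle w_c\rangle$, the involution $i_c$ lies in both $[T,w_c]$ and $C_T(w_c)^\circ$. So $E$ is $\mathrm{SL}_2$, with central involution the image of $i_c$. A $W$-invariant standard subgroup cannot have type $A_1$. By Fact 2.2, the image of $X$ in $N/O(N)$ is the product of $J$ and a maximal torus of $E$.

In particular $X$ is solvable, and $C_c/O_c$ has a unique component $\mathrm{SL}_2(K)$. This proves the first assertion of Theorem 1. If $w_c$ is induced by $N$, then $C_N^\circ(i_c)$ is nonsolvable and contains $X$, so it covers $C_c/O_c$. Hence $K$ is the field of every nonsolvable standard subgroup. Let $f=\operatorname{rk}K$, and let $\kappa$ be the type of $K_+$.

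### 4.2. Unipotent subgroups

For a solvable standard subgroup $B$, put $B_\rho=[U_\rho(F(B)),V]$. We have $[B,V]\le O(B)\cap F^\circ(B)$. So by Facts 2.2 and 2.4, $[B,V]$ is the central product of the groups $B_\rho$. These are homogeneous and normal in $B$. Every $\rho$-subgroup $A=[A,V]$ of $B$ lies in $B_\rho$.

**Notation.**

1. $X_\kappa=U_\kappa(F(O(X)))$.
2. For $B$ solvable and standard, $u(B)=X_\kappa B_\kappa$. The set of these groups is $\mathcal U$.
3. For any standard $N$, $u(N)=u(O(N)X)$.
4. $\theta_c=u(C_c)$. We write $A_c=[O_c,V]$ as the central product of the groups $A_c^\rho=(O_cX)_\rho$.

**Lemma 4.2.** *Let $Q\in\mathcal U$, and let $N$ be standard.*

1. *$Q$ is connected and nilpotent, has no involutions, and satisfies $Q\cap X=X_\kappa$. Every definable $X$-invariant subgroup between $X_\kappa$ and $Q$ belongs to $\mathcal U$.*
2. *The maximal members of $\mathcal U$ in $N$ are the groups $u(B)$, where $B$ is a Borel subgroup of $N$ containing $X$. They are conjugate under $N_N(T)$. Each maps onto a maximal unipotent subgroup of $E$, with kernel $u(N)$.*
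3. *$\theta_c\cap N\le u(N)$. If $\rho\ne\kappa$ and $A_c^\rho,Q\le N$, then $A_c^\rho$ centralizes $[Q,V]$.*

*Proof.* (1) Let $Q=u(B)$. Nilpotence follows from Fact 2.4(2). The group $B_\kappa\cap X$ is connected, so it is a normal $\kappa$-subgroup of $X$ without involutions, and lies in $X_\kappa$.

Let $H$ be an intermediate subgroup. The connected group $X$ centralizes $H/H^\circ$, so $H=H^\circ C_H(V)=H^\circ$. Then $H=X_\kappa[H,V]$, and $[H,V]$ is a connected subgroup of the homogeneous group $B_\kappa$. So $H=u(XH)$.

(2) If $Q\le N$, then $QX$ lies in a Borel subgroup $B$ of $N$, and $Q\le u(B)$. These Borel subgroups correspond to the Borel subgroups of $E$ containing the given torus, so they are conjugate under $N_N(T)$.

The group $[B,V]$ covers a maximal unipotent subgroup of $E$. By Fact 2.4(4), the factors $B_\rho$ with $\rho\neq\kappa$ map trivially. By the same fact, $X_\kappa$ maps into $J$. Its image is then a connected central subgroup without involutions, hence trivial. Finally, $u(B)\cap O(N)$ belongs to $\mathcal U$ by (1), and therefore equals $u(N)$.

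(3) Let $A=[A,V]$ be a connected subgroup of $O_c\cap N$. It lies in the solvable radical of $C_N^\circ(i_c)$. This radical has central image in $C^\circ_{N/O(N)}(i_c)$, so $A\le O(N)$. The first claim follows. For the second, take a Borel subgroup $B\geq QX$ of $N$. Then $A_c^\rho\le B_\rho$ and $[Q,V]\le B_\kappa$. ∎

Thus $\mathcal U$ is closed under intersections. If $D<Q$ both belong to $\mathcal U$, then $N_Q(D)$ is a member of larger rank than $D$.

The group $C_c$ contains two maximal members of $\mathcal U$. We label them $Q_{ab}$ and $Q_{ba}$, equivariantly under $W$, so that $Q_{ab}/\theta_c\cong K_+$. We say that $Q$ *involves the root $ab$* if $C_Q(i_c)$ lies in $Q_{ab}$ but not in $\theta_c$. In that case $C_Q(i_c)$ covers $Q_{ab}/\theta_c$.

A $w_c$-invariant member involves neither $ab$ nor $ba$. In a standard subgroup of type $A_2$, each maximal member involves the roots $ab,bc,ac$ for some ordering of the indices.

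### 4.3. Two general lemmas

**Lemma 4.3.** *Let $\mathcal S$ be a $W$-invariant set of maximal members of $\mathcal U$. Any member of $\mathcal U$ which meets a member of $\mathcal S$ nontrivially lies in a member of $\mathcal S$.*

*Proof.* Otherwise, choose a maximal member $R\notin\mathcal S$ and $S\in\mathcal S$ with $D=R\cap S\ne1$ of largest possible rank. Let $Q$ be a maximal member of $\mathcal U$ in $N^\circ(D)$ containing $N_S(D)$. By the choice of $D$, the group $Q$ lies in a member of $\mathcal S$.

By Lemma 4.2(2), $N_R(D)$ lies in an $N(T)$-conjugate of $Q$, hence in some $S'\in\mathcal S$. Then $R\cap S'>D$, a contradiction. ∎

**Lemma 4.4.** *No standard subgroup $M$ of type $A_2$ contains $\theta_1,\theta_2,\theta_3$.*

*Proof.* Suppose that $M$ does. Let $S$ be a maximal member of $\mathcal U$ in $M$, and put $H=[S,V]$. By Lemma 2.6, $D=Z(H)\cap[C_H(i_c),V]$ is nontrivial for some $c$. Let $A=A_c^\rho$ with $\rho\ne\kappa$. We apply Lemma 4.2(3) three times.

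First, in $C_c$, it shows that $A$ centralizes $D$. Next, in $N^\circ(D)$, it shows that $A$ centralizes $H$.

Now let $P\le M$ be the preimage of either minimal parabolic subgroup containing the image of $S$, and let $w_d$ be its reflection. The group $D'=[u(P),i_d]$ is a nontrivial subgroup of $H$. It is normalized by $X$, by $A$, and by $C_{S^{w_d}}(i_d)$. Working in $N^\circ(D')$, we find that $A$ centralizes $[C_{S^{w_d}}(i_d),V]$.

Thus the $X$-invariant group $C_M^\circ(A)$ covers the root groups for the simple roots and their negatives. So it covers $E$, and hence contains $T$. It follows that $A=[A,V]=1$.

Therefore $O_c\le X\theta_c\le M$, and $C_c\le M$. As the involutions of $M$ are conjugate in $M$, the subgroup $M$ is strongly embedded. This contradicts Fact 2.3(3). ∎

## 5. Pushing up

**Lemma 5.1.** *Let $P$ be standard, with Weyl group $\langle w_c\rangle$. Let $S$ be a maximal member of $\mathcal U$ in $P$, and put $Y=u(P)$ and $L=\langle S,S^{w_c}\rangle$. Let $R\in\mathcal U$ contain $S$ as a normal subgroup. Suppose that $[Y,i_c]\ne1$, and that no nontrivial definable subgroup of $Y$ is normalized by $L$, $R$ and $X$. Then $\operatorname{rk}Y/C_Y(i_c)=2f$.*

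*Proof.* Write $S=u(B)=YB_\kappa$. Since $B_\kappa$ is normal in $B$, we have $[B_\kappa,O(P)]\le Y$. So $L/Y$ is a central extension of $\mathrm{SL}_2(K)$. It is perfect, in view of the action of the torus on $S/Y$. Thus $L/Y\cong\mathrm{SL}_2(K)$, and its central involution is the image of $i_c\in T\cap L$.

We record an observation about a quotient $\bar Y$ of $Y$ by a definable $L$-invariant subgroup.

(∗) *If some element of $S\setminus Y$ centralizes $\bar Y$, then $i_c$ centralizes $\bar Y$.*

Indeed, in that case $L=YC_L(\bar Y)$. So $i_c$ acts on $\bar Y$ as an inner automorphism, and $\bar Y/Z(\bar Y)$ has no involutions.

In particular $Z(S)\le Y$. Choose a minimal infinite definable $X$-invariant subgroup $z$ of $Z(R)\cap S$, and put $Z=\langle z^L\rangle\le Z(Y)$. By hypothesis $L$ acts nontrivially on $Z$, so $C_S(Z)=Y$. The involution $i_c$ centralizes or inverts $z$, and acts in the same way on $Z$.

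In $\langle L,R,X\rangle$, call the cosets of $LX$ *vertices* and the cosets of $RX$ *edges*. A vertex lies on an edge if the two cosets meet. By conjugation, a vertex $\delta$ carries groups $L_\delta,Y_\delta,Z_\delta$, and an edge $e$ carries groups $S_e,z_e$. If $\delta$ lies on $e$, then $Y_\delta<S_e\le L_\delta$ and $z_e\le Z_\delta$.

Our hypothesis gives $\bigcap Y_\delta=1$. So there is a path $0,e_1,1,\dots,e_m,m$ with $Z_0\not\le Y_m$. Take $m$ minimal, and call such paths *critical*. Then $Z_0\le S_{e_m}$, $Z_m\le S_{e_1}$, and $[Z_0,Z_m]\ne1$. Moreover
$$C_{Z_0}(Z_m)=Z_0\cap Y_m,\qquad C_{Z_m}(Z_0)=Z_m\cap Y_0.$$

*The module $Z$ is natural.* For a connected definable subgroup $U\le S/Y$, put $\mu(U)=\operatorname{rk}U+\operatorname{rk}C_Z(U)$. Comparing the two ends of a critical path, we find $U\ne1$ with $\mu(U)\ge\operatorname{rk}Z$. We also have
$$\mu(U_1U_2)+\mu((U_1\cap U_2)^\circ)\ge\mu(U_1)+\mu(U_2).$$
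So there is a largest subgroup maximizing $\mu$. It is nontrivial and $X$-invariant, hence equal to $S/Y$.

Thus $\operatorname{rk}Z/C_Z(S)\le f$, and $\operatorname{rk}Z/C_Z(L)\le2f$. By Fact 2.5, $Z/C_Z^\circ(L)$ is natural. So $i_c$ inverts $Z$, and $Z$ itself is natural.

It follows that $z=C_Z(x)=[Z,x]$ for each $x\in S\setminus Y$. Hence on any critical path,
$$z_{e_1}=[Z_0,Z_m]=z_{e_m}.\tag{3}$$

*We have $m=1$.* Suppose that $m\ge2$. Choose an edge $e$ through $0$ with $S_e\ne S_{e_1}$. As $R$ does not normalize $Y$, there is a vertex $-1$ on $e$ with $Y_{-1}\ne Y_0$.

If $Z_{-1}\not\le Y_{m-1}$, then the path from $-1$ to $m-1$ is critical. By (3), $z_e=z_{e_{m-1}}\le Z_{m-1}\le Y_m$. So $Z_m$ centralizes $z_e$. This is impossible, since $C_{Z_0}(Z_m)=z_{e_1}\neq z_e$.

Thus $Z_{-1}\le Y_{m-1}\le S_{e_m}$, and $[Z_{-1},Z_m]\le z_{e_m}\le Z_0$. Hence $Z_{-1}Z_0$ is normalized by $\langle S_e,Z_m\rangle=L_0$. The group $[Z_{-1},Y_0]=[Z_{-1}Z_0,Y_0]$ is then $L_0$-invariant and contained in $z_e$, so it is trivial. This gives $Y_0\le C_{S_e}(Z_{-1})=Y_{-1}$, a contradiction.

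So $m=1$. Now $Z_1\not\le Y_0$ and $[Y_0,Z_1]\le z_{e_1}\le Z_0$. By (∗), $i_c$ centralizes $Y/Z$. As it inverts $Z$, the lemma follows. ∎

**Proposition 5.2.** *There is no nontrivial $W$-invariant member of $\mathcal U$.*

*Proof.* Suppose that $Q\ne1$ is such a member, of maximal rank, and put $M=N^\circ(Q)$. Then $u(M)=Q$. The group $Q$ involves no root, and meets each $\theta_c$ nontrivially.

If $M$ is solvable, then $Q$ is maximal in $\mathcal U$. Lemma 4.3 then gives $Q_{12}\le Q$, which is absurd. So $M$ has type $A_2$. By Lemma 4.4, it suffices to show that the $\theta_c$ lie in $M$.

If $Q=X_\kappa$, then $Q\le\theta_c$ and $N_{\theta_c}(Q)\le u(M)=Q$, so $\theta_c=Q$. We may therefore assume that $Q\neq X_\kappa$. By symmetry, $[Q,i_c]\ne1$ for each $c$.

Let $S$ be the maximal member of $\mathcal U$ in $M$ involving $12,23,13$. For $c\in\{1,3\}$, let $P_c\ge S$ be the preimage of the minimal parabolic subgroup with reflection $w_c$. Choose $Y_c\in\mathcal U$ maximal subject to containing $u(P_c)$ and being normalized by $S$ and $S^{w_c}$.

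The group $N^\circ(Y_c)$ is nonsolvable. It is not of type $A_2$, since $Y_c$ involves a root. So it has Weyl group $\langle w_c\rangle$. By maximality $u(N^\circ(Y_c))=Y_c$, and $S_c=Y_cS$ is a maximal member of $\mathcal U$ in $N^\circ(Y_c)$.

*We claim that $S_c$ is maximal in $\mathcal U$.* Otherwise $S_c$ is normal in a larger member $R$. Suppose that a nontrivial definable subgroup $D\le Y_c$ is normalized by $S_c$, $S_c^{w_c}$, $R$ and $X$, and put $N=N^\circ(D)$.

- If $N$ has type $A_1$, then $u(N)\ge Y_c$, so $u(N)=Y_c$ by maximality. Thus $\operatorname{rk}R\le\operatorname{rk}Y_c+f=\operatorname{rk}S_c$.
- If $N$ has type $A_2$, then $u(N)$ is $W$-invariant. Thus $\operatorname{rk}R\le\operatorname{rk}Q+3f=\operatorname{rk}S$.

Both conclusions are false. So Lemma 5.1 applies, and $\operatorname{rk}Y_c/C_{Y_c}(i_c)=2f$. But $i_c$ inverts $u(P_c)/Q$, which already has rank $2f$, and $[Q,i_c]\ne1$. This contradiction proves the claim.

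By Lemma 4.3, $S_1$ and $S_3$ are conjugate under $W$. They involve the same three roots, so they are equal; call this group $S^*$.

By Lemma 4.2(3), each $S^*\cap\theta_a$ lies in both $Y_1$ and $Y_3$. As $Y_c$ is $w_c$-invariant, $W$ permutes the three groups $S^*\cap\theta_a$. They therefore generate a $W$-invariant member of $\mathcal U$ containing $Q$, which must be $Q$. Hence $C_{S^*}(i_a)=C_S(i_a)$ for each $a$, and $S^*=S$.

So $S$ is maximal in $\mathcal U$. By Lemma 4.3, each $\theta_c$ lies in a $W$-conjugate of $S$, and hence in $M$. ∎

## 6. Conclusion

### 6.1. Components

By Proposition 5.2, $X_\kappa=1$. Also, *no standard subgroup $N$ contains all three $\theta_c$, unless they are trivial*: they would generate a $W$-invariant subgroup of $u(N)$.

**Lemma 6.1.** *$C_c=L_cO_cX$, where $L_c\cong\mathrm{SL}_2(K)$ is normal in $C_c$ and centralizes $O_c$.*

*Proof.* Since $X_\kappa=1$, the involution $i_a$ inverts $Q_{ab}$, which is therefore abelian. So $Q_{ab}$ centralizes $\theta_c=A_c^\kappa$, as well as the other factors of $A_c$. Moreover $[Q_{ab},O_c]\le\theta_c$.

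Thus $\langle Q_{ab},Q_{ba}\rangle$ is a normal subgroup of $C_c$ which centralizes both $A_c$ and $O_c/A_c$. The last term $L_c$ of its derived series centralizes $O_c$, and Fact 2.5 applies. ∎

Put $U_{ab}=Q_{ab}\cap L_c$, so that $Q_{ab}=U_{ab}\times\theta_c$. As $C_c/L_c$ is solvable, any standard subgroup inducing $w_c$ contains $L_c$.

**Lemma 6.2.** *There is no standard subgroup of type $A_2$.*

*Proof.* Suppose that $M$ is one. Then $u(M)=1$, so the members of $\mathcal U$ in $M$ centralize $O(M)$. By Fact 2.5, $M$ has a quasisimple subgroup $G_1$ of type $A_2$. It contains the $L_c$, hence $V$, and has root groups $U_{ab}$. By Lemma 4.4, $\theta_c\ne1$. Note that $G_1$ centralizes no nontrivial element of any $\theta_c$.

The group $N^\circ(U_{13})$ contains no $L_c$, so it is solvable. Thus $R=u(N^\circ(U_{13}))$ contains $U_{12},U_{23},U_{13}$ and $\theta_2$, and $U_{13}\le Z(R)$.

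Take a minimal infinite definable $X$-invariant central subgroup of $R/U_{13}$. It is centralized by some $i_c$, and inverted by the other two involutions of $V$. It lifts to an $X$-invariant subgroup $z$ which is $U_{12}$, is $U_{23}$, or lies in $\theta_c$. Since $[z,R]\le U_{13}$, comparison of $V$-characters shows that $z$ centralizes $C_R(i_d)$ unless $\{c,d\}=\{1,3\}$. In particular, $z$ centralizes $\theta_2$.

If $z\le\theta_2$, then $z$ is centralized by $\langle U_{12},U_{23},L_2\rangle=G_1$, a contradiction.

If $z\le\theta_c$ with $c\ne2$, then $N^\circ(z)$ contains $\theta_c$, $\theta_2$ and $L_c$. So it contains all three $\theta_a$, again a contradiction.

Suppose that $z=U_{12}$. By symmetry, each $U_{ab}$ centralizes $\theta_b$, as well as $\theta_c$. So $D=U_{12}U_{13}$ is centralized by $\theta_2$ and $\theta_3$, and is an irreducible $L_1$-module. The group $Y=u(N^\circ(D))$ is normalized by $L_1$, contains $\theta_2$ and $\theta_3$, and has $D$ in its center.

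Now $C_Y(i_1)$ lies in $\theta_1$, and is centralized by $\langle U_{12},U_{21},L_1\rangle=G_1$. So it is trivial, and $Y$ is abelian. Hence $\theta_2$ and $\theta_3$ commute. By symmetry all three $\theta_a$ commute, a contradiction.

The case $z=U_{23}$ is the same, with all roots reversed. ∎

In particular $G=\langle C_1,C_2\rangle$.

### 6.2. The torus

The group $C_X(\langle L_1,L_2,L_3\rangle)$ is trivial, as otherwise its connected normalizer would be standard of type $A_2$. So the diagonal actions of $X$ on the $L_c$ embed $X$ in $(K^\times)^3$. In particular $X=C(T)$ is abelian, and $W$ acts on it.

Put $T_c=C_X(L_c)=C_X(w_c)$ and $T_c'=X\cap L_c\cong K^\times$. Then $X=T_cT_c'$, the element $w_c$ inverts $T_c'$, and $C_X(W)=1$.

Let $X_\sigma=C_X(\sigma)$. This group has no involutions. As $C_X(W)=1$, each $w_c$ inverts it. Hence $X_\sigma=[X_\sigma,w_c]\le L_c$, and *$X_\sigma$ centralizes every $O_c$*.

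**Lemma 6.3.**

1. *If $X_\sigma\ne1$, then $C_c=L_cX$. This holds if $\operatorname{char}K\ne3$.*
2. *$X_\sigma$ is finite, and its nontrivial elements have order three.*
3. *There is a definable isomorphism $L_3X\cong\mathrm{GL}_2(K)$ taking $T_1$ to $\{\operatorname{diag}(\lambda,1)\}$.*

*Proof.* (1) If $\operatorname{char}K\neq3$, then $\sigma$ acts on the nontrivial finite 3-group $\{x\in X:x^3=1\}$, so $X_\sigma\ne1$.

Assume $X_\sigma\ne1$. The group $N=C^\circ(X_\sigma)$ is standard and $W$-invariant, hence solvable. It contains every $O_c$, so $\theta_c=1$. Being solvable and $w_c$-invariant, $C_N^\circ(i_c)$ equals $O_cX$.

Suppose that the $A_c$ are nontrivial. Lemma 2.6, applied to $H=[N,V]$, gives $D=Z(H)\cap A_c\ne1$ for some $c$. Then $N^\circ(D)$ contains $L_c$ and every $A_a$. By Lemma 4.2(3), the root groups of $L_c$ centralize $A_a$. So $A_a=[A_a,i_c]=1$ for $a\ne c$, a contradiction. Thus $O_c\le X$.

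(2) Suppose that $X_\sigma$ is infinite. Call $x\in X$ *regular* if it lies in no $T_c$. By (1) and Fact 2.3(2), a regular element $x$ has $C^\circ(x)=X$. The nontrivial elements of $X_\sigma$ are regular.

Let $n\in N(T)$ represent $\sigma$. The norm map $x\mapsto x\,x^\sigma x^{\sigma^2}$ takes $X$ onto $X_\sigma^\circ$. So a generic element $g$ of $nX$ has $g^3\in X_\sigma\setminus\{1\}$, and determines $X=C^\circ(g^3)$. Since $N(X)/X$ is finite, the conjugates of such elements form a generic subset of $G$. So do the conjugates of the regular elements of $X$.

These two sets are disjoint. For if such a $g$ lies in a conjugate $X_1$ of $X$, then $X_1\le C^\circ(g^3)=X$, and $g\in X$. This contradicts the connectedness of $G$.

Thus $X_\sigma$ is finite. The norm map is then trivial, so $x^3=1$ for $x\in X_\sigma$.

(3) The endomorphism $\sigma-\sigma^{-1}$ of $X$ has finite kernel and anticommutes with $w_3$. Hence $\operatorname{rk}T_3=\operatorname{rk}T_3'=f$. As $T_1\cap T_3=1$, the group $T_1$ acts on $L_3$ as the full diagonal torus of $\mathrm{PGL}_2(K)$, faithfully.

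An element of $T_1\cap T_3'$ is inverted by $\sigma$, so it has order at most two. It is not $i_3$, so it is trivial. Therefore $X=T_3'\times T_1$, and $L_3X=L_3\rtimes T_1$ has the required form. ∎

### 6.3. The pentagon

*Proof of Theorem 1.* Assume $\operatorname{char}K\ne3$. Hypotheses (a) and (b) of Theorem 3 hold by Lemmas 6.2 and 6.3.

For $a=1,2$, let $v_a\in C_a$ be a reflection representing $w_a$. The path $v_1\perp i_1\perp i_2\perp v_2$ has type $(\frac12,\frac12)$. It remains to show that this path is closed.

Put $n=v_1v_2$. This element represents a generator of $\langle\sigma\rangle$, and $n^3\in X_\sigma$. So $n$ is a 3-element. Take $s\in X_\sigma$ of order three. Then $s$ commutes with $n$, and $C^\circ(s)=X$.

We claim that $C(n)$ contains an involution. If not, then $C^\circ(n)$ is solvable. If $U_3(C^\circ(n))$ were nontrivial, then $s$ would centralize an infinite subgroup of it [BN, 6.20], which is impossible since $C^\circ(s)=X$. So $C(n)$ has no nontrivial 3-unipotent subgroup. By Fact 2.1(2), $n$ lies in a maximal decent torus, and this contains a conjugate of $T$. The claim follows.

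The involution $v_1$ inverts $n$, so it normalizes a Sylow 2-subgroup of $C(n)$. It therefore centralizes an involution $w'\in C(n)$. Then $v_1\perp w'\perp v_2$. So (c) holds, and $G\cong\mathrm{PSL}_3(K)$ by Theorem 3. ∎

*Proof of Theorem 2.* Assume $\operatorname{char}K=3$. Each $A_c^\rho\cap X$ is a $\rho$-subgroup of $(K^\times)^3$, so it is trivial by Fact 2.4(4). Thus $C_{A_c}(V)=1$, and $A_c$ is abelian and inverted by $i_a$. By Lemmas 6.1 and 6.3, $C_c\cong A_c\rtimes\mathrm{GL}_2(K)$. If $A_c\ne1$, we have the second configuration.

If $A_c=1$, then (a) and (b) of Theorem 3 hold. Suppose that $\operatorname{rk}G\le8f$, so that $\operatorname{rk}I\le4f$. Each set $\Delta(p)$ of §3.2 has rank $4f$, so it is generic in $I$. A generic path is then closed, which gives (c), and $G\cong\mathrm{PSL}_3(K)$. Otherwise we have the first configuration. ∎
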